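\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\Om}{\Omega}
\newcommand{\pl}{\partial}
\newcommand{\RRR}{{\mathbb R}}
\newcommand{\ZZZ}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Hollows of nearly minimal resistance\\ without the Kakeya construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Particles fall vertically into a hollow, the graph of a piecewise smooth function $u$ that is negative in a bounded domain $\Om\subset\RRR^2$ and zero on $\pl\Om$. If each particle escapes after one elastic reflection, the resistance of the hollow is the mean value of $(1+|\nabla u|^2)^{-1}$ over $\Om$. Answering a question of Comte and Lachand-Robert, Plakhov showed that its infimum is $1/2$ for every $\Om$. His proof adapts Besicovitch's iterative solution of the Kakeya problem.

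We give a short proof that needs neither a Kakeya-type set nor an iteration. The hollow is built from the single function $x_2-e^{-x_1}-\lfloor x_2-e^{x_1}\rfloor$, and the absence of second impacts comes from the inequality $e^s\ge 1+s$.
\end{abstract}

\section{Introduction}

In Newton's model of resistance \cite{N}, a body is placed in a uniform stream of particles which bounce off it elastically and do not affect one another. Let the stream have velocity $(0,0,-1)$, and let the exposed surface of the body be the graph of a function $u(x)$, $x=(x_1,x_2)$, over a bounded domain $\Om\subset\RRR^2$ of area $|\Om|$. As long as no particle strikes the surface twice, the vertical force per unit area is proportional to the {\it resistance}
$$
R(u;\Om)=\frac1{|\Om|}\int_\Om\frac{dx}{1+|\nabla u(x)|^2}.
$$

Call a point $x\in\Om$ {\it regular} if $u$ is $C^1$ near it. The particle arriving at such a point leaves along the ray
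$$
\Big(x-t\nabla u(x),\ \ u(x)+\frac t2\big(1-|\nabla u(x)|^2\big)\Big),\qquad t>0.
$$
The {\it single impact condition} (SIC), which goes back to \cite{BFK}, forbids these rays to pass below the graph:
\begin{equation}\label{SIC}
u\big(x-t\nabla u(x)\big)\le u(x)+\frac t2\big(1-|\nabla u(x)|^2\big)
\end{equation}
whenever $x$ is regular, $t>0$ and $x-t\nabla u(x)\in\bar\Om$. It holds automatically where $\nabla u(x)=0$. A piecewise $C^1$ function $u:\bar\Om\to\RRR$ is {\it admissible} if it is negative in $\Om$, vanishes on $\pl\Om$, and satisfies SIC.

\begin{remark}
This is the class studied in \cite{P1}. Its members may have jumps, which represent vertical walls. The functions constructed in \cite{P1} jump both inside $\Om$ and at $\pl\Om$, and so do ours. Ours have finitely many smooth pieces, separated by line segments and arcs of exponential curves.
\end{remark}

The following question is due to Comte and Lachand-Robert \cite{CL}.

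\medskip
{\bf Problem.} {\it How small can $R(u;\Om)$ be, if $\Om$ is a bounded domain and $u$ is admissible?}
\medskip

A lower bound is immediate. Let $x$ be regular with $\nabla u(x)\ne0$, and choose $t>0$ with $x-t\nabla u(x)\in\pl\Om$. The left side of \eqref{SIC} is then zero while $u(x)<0$, which forces $|\nabla u(x)|<1$. Hence every admissible function satisfies
\begin{equation}\label{lower}
R(u;\Om)>1/2.
\end{equation}

The first upper bounds came from hollows made of a few paraboloids: about $0.593$ for a square \cite{CL}, and about $0.581$ for a Reuleaux triangle \cite{P0}. Plakhov \cite{P1} (see also \cite{P2}) then settled the problem by proving the two theorems below, and our purpose is to give a simpler proof of both.

\begin{theorem}\label{t1}
The infimum of $R(u;\Om)$ over all bounded domains $\Om\subset\RRR^2$ and all admissible functions $u$ equals $1/2$.
\end{theorem}

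\begin{theorem}\label{t2}
For each bounded domain $\Om\subset\RRR^2$, the infimum of $R(u;\Om)$ over all admissible functions $u$ equals $1/2$.
\end{theorem}

In \cite{P1} the particles are reflected by $2^n$ parabolic mirrors, each of which needs a flat triangular valley much larger than itself. The main work is to make these valleys overlap, by $n$ rounds of a doubling procedure modelled on Besicovitch's construction \cite{Bes}. A second iteration fills an arbitrary domain with copies of the resulting figure. Besicovitch's method was later applied to Newton's problem with a height constraint \cite{P3}. We know of no earlier proof of Theorem~\ref{t1} that avoids it. The obvious symmetry reductions cannot succeed: Akopyan and Plakhov \cite{AP} showed that the minimum exceeds $1/2$ both in the one-dimensional problem and among radial functions.

Here the mirrors need no valleys of their own. They form a staircase, and a reflected particle flies over the lower steps, which are themselves mirrors. Only a margin around the staircase is flat. Moreover, the hollow is rectangular, so an ordinary grid suffices to pass from Theorem~\ref{t1} to Theorem~\ref{t2}.

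\section{Proof of the main results}

Write $\lfloor\cdot\rfloor$ and $\{\cdot\}$ for the integer and fractional parts. Up to a constant factor, the depth of the staircase will be
\begin{equation}\label{w}
w(x)=x_2-e^{-x_1}-\lfloor x_2-e^{x_1}\rfloor=e^{x_1}-e^{-x_1}+\{x_2-e^{x_1}\}.
\end{equation}
This function jumps across the curves $x_2=e^{x_1}+k$, $k\in\ZZZ$, whose union we denote by $\Gamma$. Off $\Gamma$ it is smooth, with gradient
$$
p(x)=(e^{-x_1},\,1).
$$
The second expression in \eqref{w} shows that
\begin{equation}\label{depth}
0<w(x)<2e^{x_1}\qquad\text{for } x_1>0.
\end{equation}

The vector $p(x)$ is tangent to the curve $x_2-e^{x_1}=\text{const}$ through $x$. Since this curve is convex, a point moving in the direction $p(x)$ can only pass to deeper steps (see Fig.~\ref{fig}). This is the content of the following proposition.

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=3,yscale=0.9]
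\begin{scope}
\clip (0,0) rectangle (2,5);
\foreach \k in {-7,...,3}
  \draw[gray,domain=0:2,samples=40] plot (\x,{exp(\x)+(\k)});
\end{scope}
\draw (0,0) rectangle (2,5);
\draw[red,thick,->] (0.5,1.15) -- (1.834,3.35);
\node at (0.5,1.15) {$\bullet$};
\node[left] at (0.5,1.05) {$x$};
\end{tikzpicture}
\caption{The steps seen from above, and a ray in the direction $p(x)$. The depth grows towards the right.}
\label{fig}
\end{figure}

\begin{propo}\label{p1}
If $x\in\RRR^2$, $s\ge0$ and $y=x+s\,p(x)$, then $w(y)\ge w(x)$.
\end{propo}

\begin{proof}
We have $y_2=x_2+s$ and
$$
e^{y_1}=e^{x_1}\exp(se^{-x_1})\ge e^{x_1}(1+se^{-x_1})=e^{x_1}+s.
$$
Therefore $\lfloor y_2-e^{y_1}\rfloor\le\lfloor x_2-e^{x_1}\rfloor$. Also $y_2-e^{-y_1}\ge x_2-e^{-x_1}$, because $y_1\ge x_1$ and $y_2\ge x_2$. Now use the first expression in \eqref{w}.
\end{proof}

It remains to leave the particles enough room to climb to level zero before they meet the outer wall. The exponential is suited to this as well. A particle starting at depth of order $e^{x_1}$ needs a flight of length proportional to $e^{x_1}$, but its direction makes an angle of only about $e^{-x_1}$ with the $x_2$-axis. Its sideways drift is thus bounded independently of the starting point.

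Fix an integer $n\ge2$, put $a=1-1/n$ and $H=e^{n^2}$, and consider the rectangles
$$
M=(n,\,n^2)\times(0,\,n^2H)\ \subset\ Q=(0,\,n^2+4n)\times\big(0,\,(n^2+4n)H\big).
$$
Define $u:\bar Q\to\RRR$ by
\begin{equation}\label{u}
u(x)=\begin{cases}
-a\,w(x), & x\in M,\\
-2H, & x\in Q\setminus M,\\
0, & x\in\pl Q.
\end{cases}
\end{equation}

\begin{propo}\label{p2}
The function \eqref{u} is admissible.
\end{propo}

\begin{proof}
By \eqref{depth} we have $-2aH<u<0$ on $M$. So $u$ is negative in $Q$ and jumps across $\pl M$. Only finitely many curves of $\Gamma$ meet $M$, so $u$ is piecewise smooth. Its regular points are those of $Q\setminus\bar M$, where $\nabla u=0$, and those of $M\setminus\Gamma$. Thus we need to check \eqref{SIC} only for $x\in M\setminus\Gamma$.

For such $x$ we have $\nabla u(x)=-a\,p(x)$. Since $e^{-2x_1}<e^{-2n}<1/n$,
\begin{equation}\label{grad}
a^2<|\nabla u(x)|^2<a^2\Big(1+\frac1n\Big)<1-\frac1n.
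\end{equation}
Let $t>0$ be such that the point $y=x-t\nabla u(x)=x+at\,p(x)$ lies in $\bar Q$.

If $t\ge4ne^{x_1}$, then by \eqref{depth} and \eqref{grad} the right side of \eqref{SIC} exceeds $-2e^{x_1}+t/(2n)\ge0$, while the left side is at most $0$.

If $t<4ne^{x_1}$, then
$$
0<y_1-x_1=ate^{-x_1}<4n,\qquad 0<y_2-x_2=at<4nH,
$$
so $y$ lies in the open rectangle $Q$. If $y\in M$, then $u(y)\le u(x)$ by Proposition~\ref{p1}. Otherwise $u(y)=-2H<u(x)$. In either case \eqref{SIC} follows, because $|\nabla u(x)|<1$.
\end{proof}

By \eqref{grad}, the integrand in $R(u;Q)$ is less than $1/(1+a^2)$ almost everywhere in $M$, and it never exceeds $1$. Consequently
\begin{equation}\label{est}
R(u;Q)\le\frac1{1+a^2}+1-\frac{|M|}{|Q|}
=\frac1{1+(1-1/n)^2}+1-\frac{n(n-1)}{(n+4)^2}.
\end{equation}
The right side tends to $1/2$ as $n\to\infty$. Together with \eqref{lower}, this proves Theorem~\ref{t1}.

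\medskip
We turn to Theorem~\ref{t2}, keeping $n$, $Q$ and $u$ as above.

\begin{propo}\label{p3}
On every bounded domain $\Om$ there are admissible functions $u_h$, $h>0$, such that $R(u_h;\Om)\to R(u;Q)$ as $h\to0$.
\end{propo}

\begin{proof}
Divide the plane into a grid of translates of the rectangle $hQ$. Let $Q_j=b_j+hQ$ be the finitely many open cells whose closures lie in $\Om$. These closures cover all points of $\Om$ at distance greater than $h\operatorname{diam}Q$ from $\pl\Om$. Hence the fraction $\theta_h=\sum_j|Q_j|/|\Om|$ tends to $1$ as $h\to0$. Set
$$
u_h(x)=\begin{cases}
h\,u\big((x-b_j)/h\big), & x\in Q_j,\\
-3hH, & x\in\Om\setminus\bigcup_jQ_j,\\
0, & x\in\pl\Om.
\end{cases}
$$
This rescaling preserves gradients, so
$$
R(u_h;\Om)=\theta_hR(u;Q)+1-\theta_h\longrightarrow R(u;Q).
$$

The function $u_h$ is piecewise smooth and negative in $\Om$, and it jumps across each $\pl Q_j$. A regular point $x$ with $\nabla u_h(x)\ne0$ therefore lies in some $Q_j$. Let $t_0>0$ be the moment at which $x-t\nabla u_h(x)$ reaches $\pl Q_j$. For $t<t_0$, inequality \eqref{SIC} for $u_h$ is a rescaled copy of the same inequality for $u$. At $t=t_0$ its right side is nonnegative, because $u$ satisfies SIC and vanishes on $\pl Q$. The right side increases with $t$ by \eqref{grad}, and $u_h\le0$, so \eqref{SIC} holds for $t\ge t_0$ too.
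\end{proof}

By Proposition~\ref{p3}, the infimum of the resistance over admissible functions on $\Om$ is at most the right side of \eqref{est}, for every $n\ge2$. Letting $n\to\infty$ and recalling \eqref{lower}, we obtain Theorem~\ref{t2}.

\section*{Acknowledgements}

The argument for the lower bound \eqref{lower} is the one given in \cite{P1}. We also borrow two devices from that paper: placing a deep flat floor wherever there is no mirror, and filling a domain with small copies of one hollow. Cutting a sloping surface into steps without changing its slope is the familiar principle of the Fresnel lens. What we believe to be new is the staircase \eqref{w} and its use in Propositions~\ref{p1} and~\ref{p2}.

\end{document}
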